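\documentclass[prd,aps,nofootinbib,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal model independent bounds for weak charged and neutral current
induced one pion production off the nucleon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what neutrino induced single pion production implies for the
antineutrino and neutral current channels when no model of the hadronic current
is used. For massless leptons we find the necessary and sufficient condition for
a function $\sigma(E)$ to be the total cross section of a positive hadronic
tensor, and we obtain in closed form the smallest antineutrino cross section
compatible with it. One hadronic tensor reaches this minimum at all energies and
in the three charged current channels at once. The bound holds down to threshold
and reduces to $\bar\sigma/\sigma\ge 1/3$ in the scaling limit. It extends to
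muons with a cut on $Q^2$ and a truncated kernel, or unchanged under a stated
condition on the divergence of the axial current. When the high energy $(Q^2,W)$
distribution is also known, we obtain the optimal lower bound for any lepton mass
and the optimal upper bound for massless leptons. For $\Delta(1232)$ excitation
at 2~GeV and $Q^2=0.1$--$0.6$~GeV$^2$, the differential forms of these two bounds
are 3--4\% apart. The results also strengthen the known lower bounds on neutral
current pion production.
\end{abstract}
\maketitle

\section{Introduction}

Searches for leptonic CP violation compare neutrino and antineutrino event rates
at energies of about 0.5--5~GeV. Single pion production (SPP) gives a large part
of these rates, and its neutral current component is a background to $\nu_e$ and
$\bar\nu_e$ appearance. On the nucleon, the charged current (CC) reactions form
three mirror pairs,
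\begin{align}
 \nu_l\, p &\to l^- p\,\pi^+ , & \bar\nu_l\, n &\to l^+ n\,\pi^- ,\nonumber\\
 \nu_l\, n &\to l^- n\,\pi^+ , & \bar\nu_l\, p &\to l^+ p\,\pi^- ,\nonumber\\
 \nu_l\, n &\to l^- p\,\pi^0 , & \bar\nu_l\, p &\to l^+ n\,\pi^0 ,
 \label{cc}
\end{align}
and the neutral current (NC) reactions form four pairs,
\begin{align}
 \nu(\bar\nu)\,p &\to \nu(\bar\nu)\,p\,\pi^0 , &
 \nu(\bar\nu)\,n &\to \nu(\bar\nu)\,n\,\pi^0 ,\nonumber\\
 \nu(\bar\nu)\,p &\to \nu(\bar\nu)\,n\,\pi^+ , &
 \nu(\bar\nu)\,n &\to \nu(\bar\nu)\,p\,\pi^- .
 \label{nc}
\end{align}
Near 1~GeV, almost all the hydrogen and deuterium data are for the three CC
neutrino channels. They come from ANL~\cite{ANL} and BNL~\cite{BNL} and have been
reanalyzed by Wilkinson et al.~\cite{Wilkinson}. Distributions at much higher
energies were measured at BEBC~\cite{Allen,Allasia}. The low energy antineutrino
data were taken on a heavy liquid~\cite{Bolognese}.

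The other eleven cross sections are therefore taken from models. Rafi Alam et
al.~\cite{Alam} calculated all fourteen with six resonances and the chiral
background of Hernandez et al.~\cite{HNV}, after fitting the $N$--$\Delta$ axial
coupling, $C_5^A(0)=1.0$, to the total $\nu_\mu p\to\mu^-p\pi^+$ cross section.
Other calculations include Watson's theorem~\cite{Watson,Hooft}, coupled channel
unitarity~\cite{DCC}, chiral loops~\cite{Yao}, or a global fit to photon,
electron, pion and neutrino data~\cite{MK}. In each of them the step from the
measured to the unmeasured channels relies on a parameterization or a truncated
expansion of the current.

Much less is known without a model. The cross section at fixed momentum transfer,
multiplied by $E^2$, is quadratic in the neutrino energy $E$~\cite{LeeYang,LS}, so
that the structure functions can be separated if precise differential data are
available at several energies. For total cross sections, Bjorken and
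Paschos~\cite{BP} showed that $1/3\le\bar\sigma/\sigma\le3$. Their result needs
Bjorken scaling and does not apply to SPP. Pais and Treiman~\cite{PT}, Paschos and
Wolfenstein~\cite{PW} and, for pion production, Albright et al.~\cite{ALPW}
bounded the NC cross sections at a fixed energy using isospin, electroproduction
data and the Schwarz inequality. The same method bounds $\bar\sigma$, but very
weakly in the $\Delta(1232)$ region. Paschos~\cite{Paschos} wrote the NC relations
as equalities, and had to take the antineutrino cross sections in them from a
model.

In this paper we show that the energy dependence of the neutrino total cross
section supplies information which these bounds do not use, and we determine
exactly the lower bound on $\bar\sigma$ that follows from it. We then find how
the bound improves when the high energy distribution is known, and carry both
results over to the NC channels. To our knowledge these bounds are new. They hold
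for any form factors, resonances, background and relative phases. We make no new
fit and do not replace the models as a source of central values.

In section~\ref{form} we set up the formalism, and treat the CC processes in
section~\ref{secCC} and the NC processes in section~\ref{secNC}. The strength of
the bounds is discussed in section~\ref{res}, and section~\ref{con} contains the
conclusions.

\section{Formalism}\label{form}

We work at lowest order in the Fermi interaction, with an unpolarized target of
mass $M$ and exact isospin symmetry. Let $k$ and $k'$ be the momenta of the
incoming and outgoing leptons, $m_l$ the mass of the latter, and
$q=k-k'=(\nu,0,0,c)$ in the laboratory frame, with $Q^2=c^2-\nu^2$. The invariant
mass $W$ of the $\pi N$ system lies in an interval with lower end $W_0$. Usually
$W_0=M+m_\pi$, and an upper cut such as $W<1.4$~GeV is allowed. We define
\begin{equation}
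 a=\frac{c+\nu}{2},\qquad b=\frac{c-\nu}{2},\qquad
 \kappa=1+\frac{m_l^2}{Q^2},\qquad \epsilon=E-\kappa a .
\end{equation}
Then $Q^2=4ab$ and $W^2=(M+2a)(M-2b)$, so that $a>b$ and
\begin{equation}
 a\ge\frac{W_0^2-M^2}{2M}>m_\pi,\qquad
 0\le b\le\beta(a)\equiv\frac M2-\frac{W_0^2}{2(M+2a)} .
 \label{beta}
\end{equation}
The function $\beta$ is increasing.

\subsection{Helicity decomposition}

We use the standard decomposition in the polarizations of the exchanged
boson~\cite{LeeYang,BP,LS}. The basis consists of the two transverse helicity
vectors, $e_0=(c,0,0,\nu)/Q$ and $e_t=q/Q$. From $k\cdot q=-\kappa Q^2/2$ one
finds
\begin{equation}
 k\cdot e_0=k'\cdot e_0\equiv k_0=\frac Qc\left(\epsilon+\frac{\kappa c}{2}\right),
 \qquad
 k_T^2=k_0^2-\frac{\kappa^2Q^2}{4}=\frac{Q^2}{c^2}\,\epsilon\,(\epsilon+\kappa c).
\end{equation}
A point $(Q^2,W)$ is thus accessible when $\epsilon\ge0$. The required components
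of the leptonic tensor
$k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\pm
i\varepsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta$ are
\begin{equation}
 {\cal L}_{\pm\pm}=k_T^2+\frac{\kappa Q^2}{2}\pm k_0Q,\quad
 {\cal L}_{00}=2k_0^2-\frac{\kappa Q^2}{2},\quad
 {\cal L}_{0t}=-(\kappa-1)k_0Q,\quad
 {\cal L}_{tt}=\frac{\kappa(\kappa-1)Q^2}{2}.
\end{equation}
All other interferences vanish on integrating over the pion azimuth about
$\vec q$.

Let $h_L$, $h_R$, $h_0$ and $h_t$ be the projections of the hadronic current on
the four polarizations. We regard them as vectors whose squared norms include the
spin sums, the pion phase space, the coupling constants and a factor $Q^2/c^2$.
They do not depend on $E$ or $m_l$. We put $L=\|h_L\|^2$, $R=\|h_R\|^2$ and
$S=\|h_0\|^2$.

The two members of each pair in Eq.~(\ref{cc}) have the same hadronic tensor by
charge symmetry, and those in Eq.~(\ref{nc}) have it identically. Hence, for
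$\epsilon\ge0$,
\begin{equation}
 f\equiv E^2\frac{d\sigma}{dQ^2dW}=l_+L+l_-R+N,\qquad
 \bar f\equiv E^2\frac{d\bar\sigma}{dQ^2dW}=l_-L+l_+R+N ,
 \label{f}
\end{equation}
where a bar denotes the antineutrino reaction. After completing the square in
$h_t$,
\begin{align}
 l_+&=(\epsilon+\kappa c)(\epsilon+c),\qquad
 l_-=\epsilon\,[\epsilon+(\kappa-1)c],\qquad
 n=\frac{\epsilon(\epsilon+\kappa c)}{\kappa},\label{l}\\
 N&=2nS+\frac{2(\kappa-1)}{\kappa}\,\|H\|^2,\qquad
 H=\left(\epsilon+\frac{\kappa c}{2}\right)h_0+\frac{\kappa c}{2}\,h_t .
 \label{N}
\end{align}
For any lepton mass the high energy distribution is
\begin{equation}
 B(Q^2,W)\equiv\lim_{E\to\infty}\frac{d\sigma}{dQ^2dW}=L+R+2S .
\end{equation}
For $m_l=0$ we have $l_+=(E+b)^2$, $l_-=(E-a)^2$ and $N=2(E-a)(E+b)S$. Therefore
\begin{equation}
 \epsilon^2B\;\le\; f,\ \bar f\;\le\;(E+b)^2B\qquad(\epsilon\ge0).
 \label{sand}
\end{equation}

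We call a bound optimal if it is reached by some positive hadronic tensor which
reproduces the stated input. Here $L$, $R$ and $S$ may be arbitrary non-negative
measures in $(Q^2,W)$, including ones concentrated at a single $W$. Further
dynamical input could of course give stronger bounds.

\subsection{Charged current neutrino(antineutrino) induced processes}\label{secCC}

\subsubsection{Bound from the total cross section}\label{total}

We first take $m_l=0$. It is convenient to use
\begin{equation}
 z=E+\frac M2,\quad x=a+\frac M2,\quad y=\frac M2-b,\quad
 w=\frac{W_0}{2},\quad \lambda_x=\frac{w^2}{x},\quad D(z)=z^2-w^2 .
\end{equation}
Then $E-a=z-x$ and $E+b=z-y$. Equation~(\ref{beta}) becomes $\lambda_x\le y<x$
and $x\ge x_0\equiv2w^2/M>w$. We write $F(z)=E^2\sigma(E)$ and
$\bar F(z)=E^2\bar\sigma(E)$; both vanish for $z<x_0$.

A unit of left-handed strength $L$ placed at $W=W_0$, with threshold $x$, gives
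\begin{equation}
 F_x(z)=(z-\lambda_x)^2\,\theta(z-x),\qquad
 \bar F_x(z)=(z-x)^2\,\theta(z-x).
\end{equation}
We shall construct the linear map which takes $F_x$ to $\bar F_x$ for every $x$.
We then show that it gives a lower bound for every hadronic tensor, and that the
bound is always reached.\\

{\bf A. The transform}

Define
\begin{equation}
 \chi(z,t)=\sqrt2\,w\int_t^z\frac{dv}{D(v)}
 =\frac1{\sqrt2}\ln\frac{(z-w)(t+w)}{(z+w)(t-w)},
\end{equation}
\begin{equation}
 C(z)=\int_{x_0}^z\cosh\chi(z,t)\,\frac{F(t)}{D(t)^2}\,dt,\qquad
 Z(z)=\frac{1}{\sqrt2\,w}\int_{x_0}^z\sinh\chi(z,t)\,\frac{F(t)}{D(t)^2}\,dt,
\end{equation}
and
\begin{equation}
 \mu(z)=\frac{z^2F(z)}{D(z)^2}+\frac{2w^2}{D(z)}\left[zC(z)+w^2Z(z)\right],
 \label{mu}
\end{equation}
with $\mu=0$ for $z<x_0$. The functions $C$ and $Z$ are the unique solution,
vanishing at $x_0$, of
\begin{equation}
 C'=\frac F{D^2}+\frac{2w^2Z}{D},\qquad Z'=\frac CD .
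 \label{ode}
\end{equation}

We evaluate $\mu$ for $F=F_x$. Put $\lambda=\lambda_x$ and $p=\lambda z-w^2$,
which vanishes at $z=x$. The identities
\begin{equation}
 z(z-\lambda)=D-p,\qquad \lambda D-zp=w^2(z-\lambda)
\end{equation}
give
\begin{equation}
 \left[\frac{p^2}{D}\right]'=\frac{2w^2p\,(z-\lambda)}{D^2},\qquad
 \left[\frac{(z-\lambda)p}{D}\right]'=\frac{w^2(z-\lambda)^2+p^2}{D^2}.
\end{equation}
Thus for $z\ge x$ Eq.~(\ref{ode}) is solved by $C=(z-\lambda)p/(w^2D)$ and
$Z=p^2/(2w^4D)$, and
\begin{equation}
 \mu(z)=\frac{(D-p)^2+2(D-p)p+p^2}{D^2}\,\theta(z-x)=\theta(z-x).
 \label{step}
\end{equation}

It follows that the operator
\begin{equation}
 (TF)(z)=2\int_{x_0}^z(z-v)\,\mu(v)\,dv=\int_{x_0}^zK(z,t)F(t)\,dt
 \label{T}
\end{equation}
satisfies $TF_x=\bar F_x$. Its kernel is
\begin{equation}
 K(z,t)=\frac{1}{D(t)^2}\left\{2t^2(z-t)+4w^2\int_t^z\frac{z-v}{D(v)}
 \left[v\cosh\chi(v,t)+\frac{w}{\sqrt2}\sinh\chi(v,t)\right]dv\right\},
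 \label{K}
\end{equation}
in which every term is non-negative.\\

{\bf B. The inequality}

Consider any point $(Q^2,W)$. Equation~(\ref{sand}) and $y\ge\lambda_x$ give
$f\le BF_x$ and $\bar f\ge B\bar F_x$ at all energies. Since $K\ge0$, we get
$Tf\le B\,TF_x=B\bar F_x\le\bar f$. Integration over $Q^2$ and $W$ gives our main
inequality,
\begin{equation}
 \boxed{\ \bar\sigma(E)\;\ge\;{\cal T}\sigma(E)\equiv\frac1{E^2}
 \int^{E}K\!\left(E+\tfrac M2,\,E'+\tfrac M2\right)E'^2\sigma(E')\,dE'\ }
 \label{main}
\end{equation}
where the integral starts at the threshold. Keeping only the first term of
Eq.~(\ref{K}) gives a weaker bound with the elementary kernel
$2(E-E')/[E'+\beta(E')]^2$.

There is also a version for a finite set of energies $E_1<\dots<E_m<E_{m+1}=E$,
which needs no interpolation:
\begin{equation}
 \bar\sigma(E)\ge\sum_{i=1}^m\frac{(E-E_i)^2-(E-E_{i+1})^2}{E^2}\,
 \frac{E_i^2\,\sigma(E_i)}{[E_i+\beta(E_i)]^2}.
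 \label{disc}
\end{equation}
Indeed, a point contributes at $E_i$ only if $E_i\ge\kappa a$, and then
$b\le\beta(E_i)$ and $f(E_i)\le[E_i+\beta(E_i)]^2B$. The sum over these $i$
telescopes to at most $\epsilon^2B/E^2\le\bar f/E^2$.\\

{\bf C. Optimality and the allowed energy dependence}

We now show that every total cross section is a non-negative superposition of the
functions $F_v$. The weights of $L$, $R$ and $S$ in $f$ are proportional to
$g(z)\theta(z-x)$, where $g(z)=(z-\alpha)(z-\alpha')$ and
$\alpha,\alpha'\in\{x,y\}$. We look for a representation
\begin{equation}
 g(z)=A\,F_x(z)+\int_x^zF_v(z)\,\phi(v)\,dv\qquad(z\ge x).
 \label{rep}
\end{equation}
At $z=x$ this requires $A=g(x)/(x-\lambda_x)^2\ge0$. Dividing Eq.~(\ref{rep}) by
$(z-\lambda_x)^2$ and differentiating shows that it is then equivalent to
\begin{equation}
 (z-\lambda_z)^2\phi(z)=\left[g'(z)-\frac{2g(z)}{z-\lambda_x}\right]
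 +2\int_x^z\frac{(z-\lambda_v)(\lambda_x-\lambda_v)}{z-\lambda_x}\,\phi(v)\,dv .
\end{equation}
This is a Volterra equation of the second kind with continuous coefficients, so
its iterative solution converges on every finite interval. The bracket is
non-negative because $\alpha,\alpha'\ge\lambda_x$. The kernel is non-negative
because $\lambda_v\le\lambda_x$ for $v\ge x$. Hence $\phi\ge0$.

Integrating Eq.~(\ref{rep}) with the non-negative weights $L$, $R$ and $S$, we
obtain $F$ as an integral of $F_v$ over a non-negative measure. By
Eq.~(\ref{step}), the cumulative distribution of this measure is the function
$\mu$ of Eq.~(\ref{mu}):
\begin{equation}
 F(z)=\int F_v(z)\,d\mu(v),\qquad d\mu\ge0 .
 \label{cone}
\end{equation}

Conversely, let $F$ be locally bounded, right continuous and zero below $x_0$,
and suppose that its $\mu$ is non-decreasing. By Eq.~(\ref{step}), $F$ and
$\int F_v\,d\mu(v)$ have the same transform. They are therefore equal, since
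Eq.~(\ref{mu}) is a Volterra equation of the second kind for $F$. Now take
$R=S=0$ and $L=d\mu$ at $W=W_0$. This tensor gives the neutrino cross section $F$
and the antineutrino cross section $\int\bar F_v\,d\mu(v)=TF$. We have proved the
following.

{\it For $m_l=0$, a function $\sigma(E)$ is the total cross section of a positive
hadronic tensor supported in $W\ge W_0$ if and only if $\mu(z)$ is
non-decreasing. For every such $\sigma(E)$, the smallest compatible antineutrino
cross section is ${\cal T}\sigma(E)$, and a single tensor reaches it at all
energies.}

The three channels of Eq.~(\ref{cc}) can reach the bound together. Their
amplitudes are real combinations of two isospin amplitudes (see
section~\ref{secNC}), and their cross sections fix the real $2\times2$ Gram
matrix of these amplitudes. The result above applies to every real combination,
so the transform of this matrix has positive semidefinite increments. These
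increments are the Gram matrix of two left-handed amplitudes at $W=W_0$, which
reproduce the three cross sections and give equality in Eq.~(\ref{main}) for each.

\subsubsection{Lepton mass effect}\label{mass}

For muons the amplitude $h_t$, which is proportional to the divergence of the
axial current, also contributes. The transverse terms cause no difficulty. The
two factors of $l_+$ add up to $2(E+b)-(\kappa-1)(a-b)$, and so
\begin{equation}
 \epsilon^2\le l_-\le l_+\le(E+b)^2 .
 \label{trans}
\end{equation}
The proof of Eq.~(\ref{main}) then applies to these terms with $x$ replaced by
$x'=\kappa a+M/2$, because $\lambda_{x'}\le\lambda_x\le y$. The term $N$ can be
treated in two ways.\\

{\bf A. Arbitrary $h_t$}

Let $0\le\epsilon'=\epsilon-d$ with $d\ge0$. Then $H'=H-d\,h_0$, and for
$\kappa>1$
\begin{equation}
 \|H'\|^2\le\kappa\|H\|^2+\frac{\kappa}{\kappa-1}\,d^2S .
\end{equation}
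Since $\epsilon'(\epsilon'+\kappa c)+\kappa d^2\le\kappa\,\epsilon(\epsilon+\kappa c)$,
Eq.~(\ref{N}) gives $N(E')\le\kappa N(E)$ for all $E'\le E$.

Now keep only the neutrino events with $Q^2\ge Q_c^2$, and start the integral in
Eq.~(\ref{main}) at an energy $E_c$ such that
\begin{equation}
 \int_{E_c}^EK\,dE'\le\frac{Q_c^2}{Q_c^2+m_l^2}.
 \label{trunc}
\end{equation}
Then $\int_{E_c}^EKN(E')\,dE'\le N(E)$ at every point kept. With this cut and
truncation, Eq.~(\ref{main}) holds for any lepton mass and any hadronic tensor.\\

{\bf B. Bounded divergence}

Alternatively, suppose that
\begin{equation}
 \|h_t\|\le\|h_0\| .
 \label{div}
\end{equation}
The vector current has $h_t=0$. For the axial current the two sides become equal
as $Q^2\to0$, which is the basis of Adler's theorem~\cite{Adler}, and pion pole
dominance suppresses $h_t$ by $m_\pi^2/(Q^2+m_\pi^2)$ away from that point. This
motivates Eq.~(\ref{div}), but it remains an assumption.

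It implies $\epsilon\sqrt S\le\|H\|\le(\epsilon+\kappa c)\sqrt S$, and therefore
\begin{equation}
 2\epsilon(\epsilon+c)S\le N\le2n_+S,\qquad
 n_+=(E+b+\delta)(E-a+\delta),\qquad \delta=\frac{m_l^2}{4a}.
 \label{nplus}
\end{equation}
As $a>m_\pi>m_\mu$, we have $2\delta<c$ and hence $n_+\le(E+b)^2$. Together with
Eq.~(\ref{trans}) this restores Eq.~(\ref{sand}). Thus {\it under
Eq.~(\ref{div}), Eqs.~(\ref{main}) and (\ref{disc}) hold for muons without any
change.}

Moreover, $l_+$, $l_-$ and $n_+$ do not exceed the corresponding massless weights
at the energy $E+\delta$, and $\delta\le\delta_0=19$~MeV. Muon data then also
bound the massless cross section:
\begin{equation}
 (E+\delta_0)^2\,\sigma_{m_l=0}(E+\delta_0)\ge E^2\sigma_\mu(E).
 \label{shift}
\end{equation}
We do not claim optimality for the bounds of this subsection.

\subsubsection{Bounds using the high energy distribution}\label{high}

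Suppose now that $B(Q^2,W)$ is known in addition to $\sigma(E)$ at one energy.
The lepton mass and $h_t$ are arbitrary. For $|\rho|\le1$, Eq.~(\ref{f}) gives
\begin{equation}
 \bar f+\rho f=(l_-+\rho l_+)L+(l_++\rho l_-)R+(1+\rho)N .
 \label{comb}
\end{equation}
The coefficient of $R$ is not smaller than that of $L$, and $N\ge2nS$. Hence
\begin{equation}
 \bar\sigma(E)\ge\max_{|\rho|\le1}\left[\frac1{E^2}\int dQ^2dW\,B\,
 \min\{l_-+\rho l_+,\,(1+\rho)n\}-\rho\,\sigma(E)\right],
 \label{low}
\end{equation}
where here and below the integrals run over $\epsilon\ge0$.

This bound is optimal whenever $\int Bn\le E^2\sigma\le\int Bl_+$. To see this,
note that the first entry of the minimum is the smaller one when $\rho<\rho_*$,
where
\begin{equation}
 \rho_*=\frac{n-l_-}{l_+-n}
 =\frac{\epsilon\,[(2-\kappa)c-(1-1/\kappa)\epsilon]}
 {(\epsilon+\kappa c)\,[c+(1-1/\kappa)\epsilon]} .
\end{equation}
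We have $\rho_*<1$ by inspection, and $\rho_*>-1$ because $l_+>l_-$. Take $R=0$
and choose $h_t$ so that $H=0$ at the energy $E$. Put $L=B$ where $\rho_*>\rho$
and $2S=B$ where $\rho_*<\rho$, and divide $B$ freely between them where
$\rho_*=\rho$. Every inequality used in Eq.~(\ref{low}) is then an equality. As
$\rho$ decreases from $1$ to $-1$, these tensors give every value of $E^2\sigma$
between $\int Bn$ and $\int Bl_+$.

If the distribution $f$ at the energy $E$ is also measured, we may put
$\rho=\rho_*$ at each point. Equation~(\ref{comb}) becomes the identity
\begin{equation}
 \bar f=\big[(1+\rho_*)nB-\rho_*f\big]
 +(1-\rho_*^2)(l_+-n)R+(1+\rho_*)(N-2nS).
 \label{ident}
\end{equation}
The bracket contains only neutrino data, and the other two terms are
non-negative. This is a separation of structure functions in which positivity
takes the place of the further measurements that would otherwise be needed.

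For $m_l=0$ there is also the identity
\begin{equation}
 \bar f=\big[(l_++l_-)B-f\big]-2c^2S ,
 \label{ident2}
\end{equation}
which gives
\begin{equation}
 \bar\sigma(E)\le\frac1{E^2}\int dQ^2dW\,B\,(l_++l_-)-\sigma(E).
 \label{up}
\end{equation}
This is always optimal. Any allowed $E^2\sigma$ lies between $\int Bl_-$ and
$\int Bl_+$, so it can be reproduced with $S=0$. For muons obeying
Eq.~(\ref{div}), Eq.~(\ref{up}) holds with $l_++l_-$ replaced by
$\max\{l_++l_-,2n_+\}$.

For $m_l=0$ we have $\rho_*=r\equiv(E-a)/(E+b)$. The brackets in
Eqs.~(\ref{ident}) and (\ref{ident2}) then confine $d\bar\sigma/dQ^2dW$ to an
interval of length
\begin{equation}
 \frac{c^2}{E^2}\,[\,2S+(1+r)R\,].
 \label{width}
\end{equation}
The length does not involve $L$. It falls as $1/E^2$, whereas the difference
between the neutrino and antineutrino distributions falls as $1/E$.

\subsection{Neutral current neutrino(antineutrino) induced processes}\label{secNC}

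In Eq.~(\ref{nc}) the leptons are massless and the two members of a pair share
their hadronic tensor. The results of sections~\ref{total} and \ref{high}
therefore hold for each of the four pairs, with no use of isospin.

The NC channels can also be bounded from CC neutrino data. The isospin algebra is
that of Refs.~\cite{ALPW,Paschos}, which we repeat to fix the notation. With
$s=\sin^2\theta_W$, the isovector part of the neutral current is
$J_Z=(1-2s)V-A$, while the charged current is built from $J=V-A$. In terms of the
isospin even, isospin odd and isoscalar amplitudes, labeled $(+)$, $(-)$ and
$(0)$, the amplitudes are, up to overall signs,
\begin{align}
 {\rm CC}:&\quad p\pi^+,\,n\pi^+:\ \sqrt2\cos\theta_C\,(J^{(+)}\mp J^{(-)}),
 &&p\pi^0:\ 2\cos\theta_C\,J^{(-)},\nonumber\\
 {\rm NC}:&\quad p\pi^0,\,n\pi^0:\ J_Z^{(+)}\pm J_Z^{(0)},
 &&n\pi^+,\,p\pi^-:\ \sqrt2\,(J_Z^{(0)}\pm J_Z^{(-)}).
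\end{align}
The amplitude $J_Z^{(0)}$ includes the strange vector and axial currents.

Let $\sigma[X]$ be the total cross section for an amplitude $X$ with a massless
neutrino current. From the massless CC cross sections we form
\begin{equation}
 \Sigma_0=\frac{\sigma_{p\pi^+}+\sigma_{n\pi^+}-\sigma_{p\pi^0}}{2\cos^2\theta_C}
 =2\sigma[J^{(+)}],\qquad
 \Sigma_{\rm ch}=\frac{\sigma_{p\pi^0}}{\cos^2\theta_C}=4\sigma[J^{(-)}].
\end{equation}
Let $\sigma_0^Z$ and $\sigma_{\rm ch}^Z$ be the sums of the NC cross sections
with a neutral and a charged pion. Let $\sigma_j^\gamma$, $j=0,{\rm ch}$, be the
same sums with the electromagnetic current in place of the neutral current. They
are fixed by electroproduction data.

Since $\sigma[X]$ is a quadratic form,
\begin{equation}
 \sigma[(1-2s)V-A]=(1-s)\,\sigma[V-A]+s\,\sigma[V+A]-4s(1-s)\,\sigma[V].
\end{equation}
By parity, $\sigma[V+A]$ is the antineutrino cross section for $V-A$. In the sums
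the isoscalar amplitudes do not interfere with the isovector ones, and they add
non-negative terms to both $\sigma_j^Z$ and $\sigma_j^\gamma$. Thus
\begin{equation}
 \sigma_j^Z\ge(1-s)\Sigma_j+s\bar\Sigma_j-4s(1-s)\sigma_j^\gamma ,
 \label{known}
\end{equation}
and likewise for $\bar\sigma_j^Z$ with $\Sigma_j$ and $\bar\Sigma_j$ interchanged.

Each $\Sigma_j$ is the cross section of a single amplitude, so Eq.~(\ref{main})
applies to it. This removes the unmeasured $\bar\Sigma_j$:
\begin{align}
 \sigma_j^Z&\ge(1-s)\,\Sigma_j+s\,{\cal T}\Sigma_j-4s(1-s)\sigma_j^\gamma,\nonumber\\
 \bar\sigma_j^Z&\ge s\,\Sigma_j+(1-s)\,{\cal T}\Sigma_j-4s(1-s)\sigma_j^\gamma .
 \label{ncb}
\end{align}
If $B$ is known, Eq.~(\ref{low}) or (\ref{ident}) may be used in place of
${\cal T}\Sigma_j$. The right hand sides of Eq.~(\ref{ncb}) increase with
$\Sigma_j$. Muon data can therefore be inserted through Eq.~(\ref{shift}),
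provided $J^{(\pm)}$ obey Eq.~(\ref{div}).

\section{Results and discussion}\label{res}

We first consider the high energy limit. If $\sigma\propto E^\eta$ at large $E$,
with $\eta\ge0$, the first term of Eq.~(\ref{mu}) dominates and
$\mu\simeq\sigma$. Then
\begin{equation}
 \frac{{\cal T}\sigma}{\sigma}\longrightarrow\frac{2}{(\eta+1)(\eta+2)} .
\end{equation}
For $\eta=1$ this is the factor $1/3$ of Ref.~\cite{BP}. For a cross section that
levels off, as in SPP, the limit is $1$. Equation~(\ref{main}) is the exact finite
energy form of both statements.

The fixed energy method of Refs.~\cite{PT,PW,ALPW} amounts to the triangle
inequality
\begin{equation}
 \bar\sigma\ge\left(2\sqrt{\sigma_V}-\sqrt\sigma\right)^2 ,
 \label{old}
\end{equation}
where $\sigma_V$ is the contribution of the vector current alone. Used in
Eq.~(\ref{known}), with the isoscalar terms dropped, it gives the familiar bound
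$\sigma_j^Z\ge(\sqrt{\Sigma_j}-2s\sqrt{\sigma_j^\gamma})^2$. So Eq.~(\ref{ncb})
improves on that bound whenever Eq.~(\ref{main}) improves on Eq.~(\ref{old}).

This happens when $L$ dominates. For a purely left-handed tensor
$\sigma_V=(\sigma+\bar\sigma)/4$. If it is concentrated at $W_0$,
Eqs.~(\ref{main}) and (\ref{ncb}) are equalities in the absence of isoscalar
terms. For $\bar\sigma=\sigma/4$ and $s=0.23$, Eq.~(\ref{old}) recovers only 6\%
of the CC and 10\% of the NC antineutrino cross section.

The $\Delta(1232)$ amplitude is close to this case. For a narrow resonance of
mass $W$, with $C_3^A=0$ and $C_4^A=-C_5^A/4$, the usual helicity
amplitudes~\cite{Alam,MK} give, up to a common factor,
\begin{equation}
 L,R=(v_3\pm a_T)^2+\tfrac13(v_1\pm a_T)^2,\qquad S=\tfrac43(v_S^2+a_S^2).
\end{equation}
With $P_\pm=(W^2-M^2\pm Q^2)/2M^2$ and
$\zeta^2=[(W-M)^2+Q^2]/[(W+M)^2+Q^2]$, the amplitudes are
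\begin{align}
 v_3&=\zeta\left[C_3^V\frac{W+M}{M}+C_4^VP_-+C_5^VP_+\right],&
 a_T&=C_5^A\left(1-\frac{P_-}{4}\right),\nonumber\\
 v_1&=\zeta\left[C_3^V\frac{M^2+MW+Q^2}{MW}-C_4^VP_--C_5^VP_+\right],&
 a_S&=\frac{C_5^A}{Q}\left(\frac{M^2P_-}{W}+\frac{WQ^2}{4M^2}\right),\nonumber\\
 v_S&=\zeta Q\left[\frac{C_3^V}{M}+\frac{C_4^VW}{M^2}
 +C_5^V\frac{W^2+M^2+Q^2}{2WM^2}\right].
\end{align}
We take the form factors used in Ref.~\cite{Alam}, whose vector part is from
Ref.~\cite{LPP}:
\begin{equation}
 (C_3^V,C_4^V)=\frac{(2.13,\,-1.51)\,G_V}{1+Q^2/4M_V^2},\qquad
 C_5^V=\frac{0.48\,G_V}{1+Q^2/0.776M_V^2},\qquad
 C_5^A=\frac{G_A}{1+Q^2/3M_A^2},
\end{equation}
with $G_{V,A}=(1+Q^2/M_{V,A}^2)^{-2}$, $M_V=0.84$~GeV and $M_A=1.026$~GeV.
Table~\ref{tab} follows by direct substitution. The model serves here only to
show how close the bounds come to a realistic cross section.

\begin{table}[h]
\caption{Bounds divided by the antineutrino cross section of the $\Delta(1232)$
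model, at fixed $Q^2$, for $m_l=0$, $M=0.939$~GeV and $W=W_0=1.232$~GeV. The entry
for Eq.~(\ref{main}) is $l_-L/\bar f$, a lower estimate of the contribution
$Tf/\bar f$ of that $Q^2$. The last two columns are the brackets in
Eqs.~(\ref{ident}) and (\ref{ident2}).}
\label{tab}
\begin{tabular*}{150mm}{@{\extracolsep{\fill}}cccccccc}
\hline\hline
$E$ & $Q^2$ & $R/L$ & $S/L$ & Earlier lower & Lower & Lower & Upper\\
(GeV) & (GeV$^2$) & & & Eq.~(\ref{old}) & Eq.~(\ref{main}) &
Eq.~(\ref{ident}) & Eq.~(\ref{ident2})\\ \hline
1 & 0.1 & 0.004 & 0.211 & 0.004 & 0.55 & 0.997 & 1.19\\
1 & 0.3 & 0.003 & 0.049 & 0.06  & 0.76 & 0.989 & 1.28\\
1 & 0.6 & 0.015 & 0.019 & 0.43  & 0.49 & 0.68  & 1.71\\ \hline
2 & 0.1 & 0.004 & 0.211 & 0.001 & 0.64 & 0.9995 & 1.028\\
2 & 0.3 & 0.003 & 0.049 & 0.10  & 0.86 & 0.999 & 1.025\\
2 & 0.6 & 0.015 & 0.019 & 0.21  & 0.89 & 0.985 & 1.025\\
\hline\hline
\end{tabular*}
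\end{table}

At the tabulated points the bound from the total cross section recovers about
50--90\% of the antineutrino cross section. It exceeds Eq.~(\ref{old}) at each of
them, although it uses no electron data. With the high energy distribution added,
the lower bound is almost exact because $R$ is small, and at 2~GeV the two bounds
are 3--4\% apart. The wide interval at $E=1$~GeV and $Q^2=0.6$~GeV$^2$ occurs near
the kinematic limit, where $\bar f$ is only 4\% of $f$. The intervals are wider in
channels where a non-resonant background increases $R$ or $S$, and
Eq.~(\ref{main}) is weaker when $W_0$ lies below the resonance.

As an example with total cross sections, consider $\bar\nu_\mu n\to\mu^+n\pi^-$ at
2~GeV, in units of $10^{-38}$~cm$^2$. Reference~\cite{Paschos} quotes
$\sigma_{p\pi^+}=0.70$ and an electroproduction integral $V_{\rm em}=0.16$ at this
energy. For $\Delta$ dominance,
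$\sigma_V=\frac32\cos^2\theta_C\,V_{\rm em}\simeq0.23$, and Eq.~(\ref{old}) gives
$\bar\sigma\gtrsim0.015$.

Now take the round values $\sigma=0.15$, $0.40$ and $0.55$ at $0.6$, $1.0$ and
$1.5$~GeV, which are typical of the bubble chamber data. With $W_0=1.078$~GeV,
$\beta=0.198$, $0.272$ and $0.322$~GeV at these energies. Assuming
Eq.~(\ref{div}), Eq.~(\ref{disc}) gives
\begin{equation}
 \bar\sigma(2~{\rm GeV})\ge
 \tfrac14\,(0.96\times0.085+0.75\times0.247+0.25\times0.373)=0.09 .
\end{equation}
Three points thus give about six times the earlier bound. The model value quoted
in Ref.~\cite{Paschos} is $0.31$. This example is an illustration and does not
include experimental errors.

Two remarks concern the use of actual data. First, $B$ is measured at a large but
finite energy $E_h$. For massless leptons, or under Eq.~(\ref{div}),
Eq.~(\ref{sand}) places it between $f(E_h)/(E_h+b)^2$ and
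$f(E_h)/(E_h-\kappa a)^2$.

Second, the derivation of Eqs.~(\ref{main}), (\ref{low}) and (\ref{up}) does not
use the structure of the target. With $M$ the deuteron mass and $W$ the mass of
the $\pi NN$ system, they relate mirror reactions on the deuteron with Fermi
motion and final state interactions included exactly. Extracting free neutron
cross sections from deuteron data still needs a nuclear model.

\section{Conclusions}\label{con}

We have derived bounds on antineutrino and neutral current induced one pion
production from the neutrino cross sections, using the positivity of the hadronic
tensor and isospin symmetry. Our findings are the following.

\begin{enumerate}
\item For massless leptons, the allowed energy dependences of a total cross
section are exactly those for which $\mu(z)$ in Eq.~(\ref{mu}) does not decrease.

\item The smallest antineutrino cross section compatible with a given $\sigma(E)$
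is given by Eq.~(\ref{main}). It is reached at all energies and in the three CC
channels together, and it extends the bound $\bar\sigma/\sigma\ge1/3$ to finite
energies and exclusive channels.

\item For muons the bound holds for every hadronic tensor with the cut and
truncation of Eq.~(\ref{trunc}). It holds unchanged if $\|h_t\|\le\|h_0\|$.

\item When the high energy distribution is known, Eq.~(\ref{low}) is the optimal
lower bound for any lepton mass in the range stated there, and Eq.~(\ref{up}) is
the optimal upper bound for massless leptons. Their differential forms are only
3--4\% apart for $\Delta(1232)$ excitation at 2~GeV and
$Q^2=0.1$--$0.6$~GeV$^2$.

\item The massless results hold for each NC channel. Equation~(\ref{ncb}) bounds
the NC production of neutral and of charged pions from CC neutrino and electron
data, for arbitrary isoscalar and strange currents. It is stronger than the
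earlier bounds when left-handed absorption dominates.
\end{enumerate}

An application to the ANL, BNL and BEBC data with their uncertainties remains to
be done. Radiative and isospin breaking corrections have not been included.

\end{document}
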